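\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Envy-free division of layered cakes beyond prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification}. 91B32, 52B11, 55M25.}
\thanks{Keywords: fair division, envy-free, layered cake, Sperner's lemma, polytope, mapping degree}

\begin{abstract}
A layered cake consists of $m$ resources that are available over the same period of time. Each of $n$ players is to receive one interval of each resource, and may never hold two resources at once. Hosseini, Igarashi and Searns asked whether the whole cake can be divided in this way without envy, and Igarashi and Meunier proved that it can when $n$ is a prime power. We settle the question for hungry players with closed preferences: for $n\ge m\ge 2$, an envy-free division is guaranteed if and only if $n$ does not divide $\lcm(1,2,\dots,m-1)$. Thus two or three layers can be divided among any $n\geq m$ players, and each larger $m$ has only finitely many exceptions, the first being four layers and six players. We find the divisions by counting, modulo a prime, the full cells in a family of Sperner labelings of a product of simplices.
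\end{abstract}

\maketitle

\section{Introduction}

Since Steinhaus \cite{steinhaus}, a divisible good that people value in different ways has been called a {\em cake}, and a division is called {\em envy-free} if nobody would rather have someone else's portion. Stromquist \cite{stromquist} and Woodall \cite{woodall} proved that an interval of cake always has an envy-free division into connected pieces, one per player. The players need only be {\em hungry}, in that they never choose an empty piece, and have preferences that survive passage to a limit. How many players there are makes no difference. See Su \cite{su} for a proof by Sperner's lemma.

Often the cake stands for time, and there is more than one thing to schedule. Suppose that a sports center has a pool and a gym, and that the opening hours of both must be shared out among six clubs. Each club is to have at most one unbroken session in each facility, and a club cannot be in the pool and the gym at the same moment. Figure \ref{example} shows one such schedule. The clubs may disagree about which hours are best, and the appeal of a pool session may depend on the gym session that comes with it. Is there a schedule in which no club envies another?

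\begin{figure}[htpb]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(290,48)
\put(10,32){pool}
\put(10,7){gym}
\put(50,25){\framebox(60,20){$1$}}
\put(110,25){\framebox(60,20){$2$}}
\put(170,25){\framebox(60,20){$5$}}
\put(230,25){\framebox(60,20){$6$}}
\put(50,0){\framebox(90,20){$4$}}
\put(140,0){\framebox(30,20){$5$}}
\put(170,0){\framebox(30,20){$2$}}
\put(200,0){\framebox(90,20){$3$}}
\end{picture}
\end{center}
\caption{Two layers divided into six shares. Time runs from left to right.}
\label{example}
\end{figure}

Here the facilities are the {\em layers} of a cake. Dividing the layers one at a time does not work, even for additive preferences, because a player may end up in two places at once.

Hosseini, Igarashi and Searns \cite{his} introduced this model. They solved the case of two layers and two players with a {\em long knife}, which cuts through both layers at a time when the players trade places, and they asked whether envy-free divisions exist for $m$ layers and $n\ge m$ players. Igarashi and Meunier \cite{im} gave the best answer known to us: they exist whenever $n$ is a prime power. Their theorem does not need the players to be hungry. Without hunger it cannot be extended to any other $n$, since Avvakumov and Karasev \cite{ak} have counterexamples with a single layer. For hungry players, however, the other values of $n$ have remained open. As far as we know this includes our six clubs, even when their valuations are additive.

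In this paper we decide every case for hungry players. We show that for $n\ge m\ge2$ an envy-free division is guaranteed exactly when some prime power that divides $n$ is at least $m$, that is, when
$$ n \ \mbox{ does not divide }\ \lcm(1,2,\dots,m-1). $$
So the six clubs can always share two facilities, or three. With a fourth facility they may be unable to agree, although five clubs or seven clubs always can. For any fixed number of layers, only finitely many numbers of players cause trouble.

Our existence theorem applies in particular to additive valuations. Our counterexamples use preferences that depend on the whole division, as the models of \cite{su} and \cite{im} allow. They are not additive, and we do not decide the additive case for the finitely many exceptional $n$ belonging to each $m$.

Our method comes from the work of Cloutier, Nyman and Su \cite{cns} on dividing several cakes between two players. They regard the divisions as points of a product of simplices, give each vertex of a triangulation an owner and a label recording that owner's choice, and study a full cell whose image covers the center. We also work on a product of simplices, with some factors describing long knives and the others describing ordinary cuts. On some of its facets the Sperner condition fails. To make up for this we label the polytope in many ways at once, so that the contributions of the bad facets cancel in groups of $p$, for a prime $p$ dividing $n$.

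\section{The Polytope of Timetables and a Signed Sperner Lemma}
\label{polytope}

De Loera, Peterson and Su \cite{dps} extended Sperner's lemma \cite{sperner} to polytopes by showing that the piecewise-linear map defined by a Sperner labeling is onto. We need a standard variant of this covering property that keeps track of signs.

For a finite set $J$, let $\Delta(J)$ be the simplex of probability vectors indexed by $J$. Suppose that $J$ has $n$ elements, called {\em labels}, and fix an order on them. For $\ell_1,\dots,\ell_n\in J$, let $[\ell_1,\dots,\ell_n]$ be the sign of this list if it is a permutation of $J$, and $0$ if it has a repetition.

Let $T$ be a triangulation of an oriented polytope $P$ of dimension $n-1$, and let $\lambda$ give a label to each vertex of $T$. A {\em full cell} is an $(n-1)$-simplex that carries all $n$ labels. The {\em signed number of full cells} is
$$ N(\lambda)=\sum_\sigma \varepsilon(\sigma)\,[\lambda(v_1),\dots,\lambda(v_n)]. $$
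The sum is over the $(n-1)$-simplices $\sigma=(v_1,\dots,v_n)$ of $T$, and $\varepsilon(\sigma)=\pm1$ records whether this listing of the vertices agrees with the orientation of $P$.

\begin{thm}
\label{signed}
Let $\varphi:P\to\Delta(J)$ be a continuous map that takes the interior of $P$ homeomorphically onto the interior of $\Delta(J)$. Suppose that for every facet $F$ of $P$ there is a label $\ell$ such that the coordinate $\varphi_\ell$ vanishes on $F$ and no vertex of $T$ in $F$ is labeled $\ell$. Then $N(\lambda)=\deg\varphi=\pm1$.
\end{thm}

\begin{proof}
Let $f$ send each vertex $v$ of $T$ to the vertex $\lambda(v)$ of $\Delta(J)$, and be linear on each simplex of $T$. By hypothesis, the straight-line homotopy from $f$ to $\varphi$ keeps each facet of $P$ inside a facet of $\Delta(J)$. So $f$ and $\varphi$ have the same degree as maps of pairs $(P,\partial P)\to(\Delta(J),\partial\Delta(J))$. Counting the preimages of the center of $\Delta(J)$ with signs gives $\deg f=N(\lambda)$ and $\deg\varphi=\pm1$.
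\end{proof}

We next make the problem precise. The cake has $m$ layers, each a copy of the time interval $[0,1]$. A {\em share} consists of one interval, possibly empty, from each layer, with no two of these intervals overlapping in time. Endpoints are ignored throughout. A {\em division} is a list of $n$ shares that together partition every layer. The distance between two divisions is the total length of the symmetric differences of corresponding shares.

The total length $|S|$ of a share $S$ is at most $1$, and the lengths of the shares in a division add up to $m$. Hence {\em every division has at least $m$ nonempty shares}. In particular, we must have $n\ge m$.

For the rest of this section and the next, suppose that
$$ n=qt, \qquad q=p^a\ge m\ge 2, \qquad p \mbox{ prime}. $$
Add $q-m$ dummy layers, and name the $q$ layers by the strings in $\Z_p^a$. We will rearrange the layers into $q$ {\em tracks}, also named by $\Z_p^a$, and cut each track into $t$ shares. The shares, and hence the labels, are indexed by $J=\Z_p^a\times\{1,\dots,t\}$.

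Rearranging layers by the shifts in a group is an idea of \cite{im}. We use one cyclic group at each node of a tree, as has been done for convex equipartitions \cite{bs}. A {\em node} is a string of fewer than $a$ digits from $\Z_p$, the empty string included. Let $U$ be the set of nodes, so that $|U|=(q-1)/(p-1)$. Write $c|i$ for the string of the first $i$ digits of $c$. The {\em polytope of timetables} is
$$ P=\prod_{u\in U}\Delta(\Z_p)\ \times \prod_{c\in\Z_p^a}\Delta(\{1,\dots,t\}). $$
Its dimension is $(q-1)+q(t-1)=n-1$. We write a point of $P$ as $v=(y,z)$, with coordinates $y_u(g)$ and $z_c(j)$. Each facet of $P$ is given by an equation $y_u(g)=0$ or, if $t\ge2$, by an equation $z_c(j)=0$.

A point of $P$ gives the lengths of some intervals, and we must also say how they are arranged. An {\em ordering} $o$ specifies a linear order $o_u$ of $\Z_p$ at each node $u$. Given $o$ and $v$, cut $[0,1]$ into consecutive intervals of lengths $y_u(g)$, in the order $o_u$. Let $s_u:[0,1]\to\Z_p$ be the step function that equals $g$ on the interval belonging to $g$. The functions $s_u$, together with $z$, form the {\em timetable} of $(o,v)$. The timetable determines $v$, but it does not record where a letter $g$ with $y_u(g)=0$ stands in $o_u$.

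At time $\theta$, let track $c$ run along the layer whose $i$-th digit is
\begin{equation}
\label{track}
c_i+s_{c|i-1}(\theta), \qquad i=1,\dots,a.
\end{equation}
Now cut the time axis of track $c$ into consecutive intervals of lengths $z_c(1),\dots,z_c(t)$. Share $(c,j)$ is the part of track $c$ over the $j$-th interval, with the dummy layers thrown away.

These shares form a division, which we call $x(o,v)$. Indeed, at any time we can solve (\ref{track}) for $c_1,c_2,\dots$ in turn, so each layer carries exactly one track. A share is on only one layer at a time. Finally, the set of times at which a given share is on a given layer is an intersection of $a+1$ intervals, one for each digit and one for $j$, so it is an interval. The endpoints of those $a+1$ intervals are linear in $v$, so $x(o,v)$ is continuous in $v$.

Different timetables can describe the same shares under different names. Choose a digit $\gamma_u\in\Z_p$ at each node. For a string $c$ of at most $a$ digits, let $\gamma c$ be the string whose $i$-th digit is $c_i+\gamma_{c|i-1}$. These maps are permutations that respect prefixes. They compose by the rule $(\gamma'\gamma)_u=\gamma_u+\gamma'_{\gamma u}$ and form a group $\Gamma$ of order $p^{|U|}$.

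The group $\Gamma$ acts on labels by $\gamma(c,j)=(\gamma c,j)$. It also acts on orderings, on timetables, and affinely on $P$, by a single rule: move the data at node $u$ to node $\gamma u$, renaming each letter $g$ as $g-\gamma_u$, and move $z_c$ to track $\gamma c$. We will use three properties of this action.

(S1) {\em It only renames the shares.} Share $(\gamma c,j)$ of $x(\gamma o,\gamma v)$ equals share $(c,j)$ of $x(o,v)$, even before the dummy layers are thrown away. This holds because the two occurrences of $\gamma_{c|i-1}$ cancel in (\ref{track}).

(S2) {\em It is free on systems of words.} A {\em system of words} assigns to each node a nonempty list of distinct letters from $\Z_p$. If $\gamma$ is not the identity, take a shortest node $u$ with $\gamma_u\ne0$. Then $\gamma u=u$, and $\gamma$ changes the first letter of the word at $u$. So $\gamma$ fixes no system of words. In particular $\Gamma$ acts freely on orderings. It also acts freely on timetables, as we see by listing the successive values of each $s_u$.

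(S3) {\em It preserves signs modulo $p$.} If $p$ is odd, then every $\gamma$ has odd order, so it preserves the orientation of $P$ and permutes $J$ evenly. If $p=2$, signs do not matter.

\section{The Owner-Labeling and a Family of Preference-Labelings}
\label{labelings}

In each division, each player {\em prefers} one or more of the shares. We assume the following.

(1) {\em Independence.} Which shares a player prefers depends only on the division, and not on how its shares are numbered or on what the other players choose.

(2) {\em Hunger.} A player never prefers an empty share. (A preferred share may well be empty in some of the layers.)

(3) {\em Closedness.} For each $j$, the divisions in which a given player prefers share $j$ form a closed set.

A division is {\em envy-free} if its shares can be matched with the $n$ players so that everyone receives a share that he or she prefers.

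Let $T$ be obtained from $P$ by repeated barycentric subdivision. It is invariant under $\Gamma$, and its mesh can be made as small as we like. Each vertex of $T$ is the barycenter of a face of the previous subdivision. As in \cite{su,cns}, if this face has dimension $i-1$, we make player $i$ the {\em owner} of the vertex. Then ownership is invariant under $\Gamma$, and each $(n-1)$-simplex has exactly one vertex for each player. From now on we list the vertices of every simplex in increasing order of owner.

We will use one labeling $\lambda_o$ of $T$ for each ordering $o$. Call a family of labelings {\em admissible} if:

(A1) $\lambda_o(v)$ depends only on the timetable of $(o,v)$;

(A2) $\lambda_{\gamma o}(\gamma v)=\gamma\lambda_o(v)$ for all $\gamma\in\Gamma$;

(A3) $\lambda_o(v)\ne(c,j)$ whenever $z_c(j)=0$.

No label is forbidden on the facets $y_u(g)=0$. Instead we exploit the fact that an interval of length zero can be inserted in $p$ different places. A cancellation of this kind also underlies the one-layer results of Meunier and Zerbib \cite{mz} and of \cite{ak}.

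\begin{thm}
\label{modp}
In every admissible family, some labeling has a full cell. More precisely, if $R$ contains one ordering from each $\Gamma$-orbit, then
$$ \sum_{o\in R}N(\lambda_o)\equiv\pm\big((p-1)!\big)^{|U|}\not\equiv 0 \pmod p. $$
\end{thm}

\begin{proof}
There are $(p!)^{|U|}$ orderings, so $|R|=((p-1)!)^{|U|}$ by (S2). We first do the count for one special family, and then show that all admissible families give the same answer modulo $p$.

Let $\mu_o(v)$ be the label of the share that occupies the layer $00\cdots0$ just after time $0$, before the dummy layers are thrown away. This family clearly satisfies (A1) and (A3), and it satisfies (A2) by (S1). Define $\varphi:P\to\Delta(J)$ by
$$ \varphi_{(c,j)}(y,z)=z_c(j)\prod_{i=1}^a y_{c|i-1}(-c_i). $$
This is the distribution obtained by choosing the digits of $c$ one at a time, and then choosing $j$. Any strictly positive distribution on $J$ determines $y$ and $z$ as conditional probabilities, so $\varphi$ is a homeomorphism between the interiors.

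By (\ref{track}), if $\mu_o(v)=(c,j)$ then every factor of $\varphi_{(c,j)}(v)$ is positive. Also, each coordinate of $P$ is a factor of some coordinate of $\varphi$. So on each facet of $P$ some $\varphi_\ell$ vanishes, and there $\mu_o$ does not use the label $\ell$. Theorem \ref{signed} gives $N(\mu_o)=\deg\varphi$ for every $o$, and therefore
$$ \sum_{o\in R}N(\mu_o)=\pm|R|. $$

Now let $(\lambda_o)$ be any admissible family. For an $(n-2)$-simplex $\tau=(w_1,\dots,w_{n-1})$ of $T$, put
$$ \beta_o(\tau)=\sum_{i=1}^{n-1}(-1)^{i-1}\,[\mu_o(w_1),\dots,\mu_o(w_i),\lambda_o(w_i),\dots,\lambda_o(w_{n-1})]. $$
This is the bracket applied to $D\tau$, where $D$ is the usual prism operator, which satisfies $\partial D+D\partial=\lambda_o-\mu_o$ (see \cite[proof of Theorem 2.10]{hatcher}). The bracket vanishes on the boundary of any list of $n+1$ labels, because $\Delta(J)$ has no oriented $n$-simplices. So for each $(n-1)$-simplex $\sigma=(v_1,\dots,v_n)$,
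$$ [\lambda_o(v_1),\dots,\lambda_o(v_n)]-[\mu_o(v_1),\dots,\mu_o(v_n)]=\sum_{i=1}^n(-1)^{i-1}\beta_o(\sigma\setminus v_i). $$
Multiply by $\varepsilon(\sigma)$ and sum over $\sigma$. The terms from interior $(n-2)$-simplices cancel in pairs, which leaves
\begin{equation}
\label{stokes}
N(\lambda_o)-N(\mu_o)=\sum_F B(o,F), \qquad B(o,F)=\sum_{\tau\subseteq F}\varepsilon(\tau)\beta_o(\tau).
\end{equation}
Here $F$ runs over the facets of $P$, and $\varepsilon(\tau)=\pm1$ compares $\tau$ with the boundary orientation of $F$.

On a facet $z_c(j)=0$, neither labeling uses $(c,j)$, so $B(o,F)=0$. From here on, a {\em pair} $(o,F)$ will mean an ordering together with a facet of the form $y_u(g)=0$. By (A2), (S3) and the invariance of ownership,
$$ B(\gamma o,\gamma F)\equiv B(o,F)\pmod p. $$
The pairs with $o\in R$ represent each $\Gamma$-orbit of pairs exactly once. So when we sum (\ref{stokes}) over $R$, the right side becomes the sum of $B$ over the orbits of pairs.

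Define the {\em wall} of a pair to be the system of words obtained from $o$ by deleting $g$ from $o_u$. The wall determines $u$ and $g$, and so it comes from exactly $p$ pairs, one for each position of $g$. At every point of $F$, these $p$ orderings give the same timetable. By (A1), the $p$ pairs have the same value of $B$.

The map from pairs to walls commutes with $\Gamma$, and $\Gamma$ acts freely on both by (S2). So above each orbit of walls lie $p|\Gamma|$ pairs, which form exactly $p$ orbits, and $B$ is constant modulo $p$ on all of them. Thus the sum of $B$ over the orbits of pairs is $0$ modulo $p$, and
$$ \sum_{o\in R}N(\lambda_o)\equiv\sum_{o\in R}N(\mu_o)=\pm|R| \pmod p. \qedhere $$
\end{proof}

We can now ask the players for their labels.

\begin{thm}
\label{exists}
Given $n$ players and $m\ge2$ layers, if $n$ is divisible by a prime power $q\ge m$, then there exists an envy-free division.
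\end{thm}

\begin{proof}
Consider the timetables of all $(o,v)$ with $v$ a vertex of $T$, and pick one timetable from each $\Gamma$-orbit. Show the corresponding division to the owner of $v$, and label the timetable with a share that this player prefers. Extend the labels to the rest of each orbit by (A2). This is unambiguous by (S2). By (S1) and assumption (1), every label $\lambda_o(v)$ then names a share that the owner of $v$ prefers in $x(o,v)$.

Conditions (A1) and (A2) hold by construction. If $z_c(j)=0$ then share $(c,j)$ is empty, so (A3) follows from assumption (2). By Theorem \ref{modp}, some $\lambda_o$ has a full cell. Its $n$ vertices have different owners and different labels, so it matches the players with the shares.

Do this for a sequence of triangulations whose mesh tends to zero. There are finitely many orderings and finitely many matchings, and $P$ is compact. So along a subsequence the ordering $o$ and the matching are constant, and the full cells shrink to a point $v$. Since $x(o,\cdot)$ is continuous, assumption (3) shows that in $x(o,v)$ every player prefers the share matched to him or her.
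\end{proof}

When $t=1$ there are no facets $z_c(j)=0$, and hunger is not used. This is the prime power case of \cite{im}.

Theorem \ref{exists} also covers players who rank shares by continuous valuations under which no share is worth less than the empty share. Adding $\epsilon|S|$ to the value of each share $S$ gives preferences that satisfy (1)--(3), and we may let $\epsilon\to0$ using the compactness of $P$. Valuations given by finite non-atomic measures, as in \cite{his}, are of this kind.

\section{Divisions of Two or Three Layers}

With few layers, the divisibility condition in Theorem \ref{exists} is automatic.

\begin{thm}
\label{twothree}
Given 2 layers and $n\ge2$ players, or 3 layers and $n\ge3$ players, there exists an envy-free division.
\end{thm}

\begin{proof}
For two layers, take $q$ to be any prime divisor of $n$. For three layers, take $q$ to be an odd prime divisor of $n$ if there is one. Otherwise $n$ is a power of $2$ and we take $q=4$.
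\end{proof}

For the six clubs of the introduction we may take $q=2$ and $t=3$. Then $P$ is the product of a segment and two triangles. The segment gives the position of one long knife, at which the two tracks exchange the pool and the gym. Each triangle cuts one track into three shares. The proof therefore produces an envy-free schedule of the form shown in Figure \ref{example}, with the five cuts in suitable positions.

\section{Four or More Layers}

\subsection{Exceptional numbers of players}

Theorem \ref{exists} says nothing about four layers and six players. We now show that whenever its hypothesis fails, its conclusion can fail too.

\begin{thm}
\label{fails}
Given $n$ players and $m$ layers with $n\ge m\ge2$, if every prime power dividing $n$ is less than $m$, then there does not necessarily exist an envy-free division, even when all players have the same preferences.
\end{thm}

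We adapt the one-layer construction of Avvakumov and Karasev \cite{ak}, in which a mapping degree is changed by binomial coefficients until it becomes zero. Their players sometimes prefer an empty piece, which ours may not do. The new point is that if fewer than $m$ shares meet the first layer, then some share that misses the first layer is nonempty. So we must cancel the degree using only cuts of the first layer into fewer than $m$ large pieces. Our hypothesis on $n$ is exactly what this requires.

\begin{lem}
\label{binomial}
Under the hypotheses of Theorem \ref{fails}, there are integers $d_1,\dots,d_{m-1}$ with $d_1=-1$ and
$$ 1+\sum_{k=1}^{m-1}d_k\binom nk=0. $$
\end{lem}

\begin{proof}
Since $n$ has a prime divisor, $m\ge3$. Let $d$ be the greatest common divisor of the numbers $\binom nk$ with $2\le k\le m-1$. Let $p$ be a prime dividing $n$, and let $q$ be the largest power of $p$ dividing $n$. Then $2\le q\le m-1$, and $\binom nq\equiv n/q\not\equiv0\pmod p$ by Lucas's theorem. So $d$ is coprime to $n$. As $d$ divides $\binom n2$, it divides $n-1$. Hence $n-1=\sum_{k=2}^{m-1}d_k\binom nk$ for some integers $d_k$.
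\end{proof}

For four layers and six players, the identity is $1-6-15+20=0$.

Let $\Delta=\Delta(\{1,\dots,n\})$. We think of $w\in\Delta$ as listing the lengths of the pieces of the first layer from left to right. Let $W$ be the space of vectors in $\R^n$ with coordinate sum zero, and let $\overline{f}\in W$ be the result of subtracting from $f\in\R^n$ the mean of its coordinates. We orient $\Delta$ and $W$ so that $w\mapsto\overline w$ preserves orientation.

\begin{lem}
\label{scores}
Under the hypotheses of Theorem \ref{fails}, there is a continuous map $G:\Delta\to\R^n$ such that:
\begin{enumerate}
\item[(a)] $G_j(w)=w_j$ for all $j$, except for at most $m-1$ indices $j$, all having $w_j>0$;
\item[(b)] moving a zero coordinate of $w$ to another position, while keeping the other coordinates in order, rearranges $G(w)$ in the same way;
\item[(c)] $\overline G$ has no zero on $\partial\Delta$, and $\overline G:\partial\Delta\to W\setminus\{0\}$ has degree zero.
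\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=1/(2n)$. For $1\le k\le m-1$ let $\alpha_k=(1-\rho)/k$, and note that $\alpha_k>1/n$ because $k\le n-1$. Consider the $k$-dimensional simplex
$$ K_k=\{b\in\R^k:\ b_i\ge\alpha_k \mbox{ for all } i,\ \ b_1+\dots+b_k\le1\}. $$
For $b\in K_k$ let $r(b)=(1-b_1-\dots-b_k)/(n-k)$, so that $0\le r(b)\le\rho$. Write $\one$ for the all-ones vector.

Take the integers $d_k$ from Lemma \ref{binomial}. We choose a continuous map $H_k:K_k\to\R^k$ that has no zero on $\partial K_k$, has degree $d_k$ about the origin, and satisfies
\begin{equation}
\label{match}
H_k(b)=b-r(b)\one \qquad\mbox{whenever some } b_i=\alpha_k .
\end{equation}
To see that this is possible, note that the values prescribed by (\ref{match}) have all coordinates positive. If $k=1$, then $K_1=[1-\rho,1]$, and setting $H_1(1)=-1$ gives degree $-1=d_1$. If $k\ge2$, the one facet of $K_k$ not covered by (\ref{match}) is a disk of dimension $k-1\ge1$. We can extend over this disk, with values in $\R^k\setminus\{0\}$, so that the resulting map on the sphere $\partial K_k$ has any degree we wish. In both cases we then extend continuously to the interior of $K_k$.

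For each set $I\subseteq\{1,\dots,n\}$ of size $k$, where $1\le k\le m-1$, let
$$ \Delta_I=\{w\in\Delta:\ w_i\ge\alpha_k \mbox{ for all } i\in I\}. $$
At a point of $\Delta_I$, the coordinates in $I$ exceed $1/n$ and the others add up to at most $\rho$. So these closed regions are pairwise disjoint, and none of them contains the center of $\Delta$.

Outside the regions, put $G(w)=w$. For $w\in\Delta_I$, let $b\in K_k$ list the coordinates of $w$ in $I$ from left to right. Obtain $G(w)$ from $w$ by replacing these coordinates with $H_k(b)+r(b)\one$. By (\ref{match}), $G$ is continuous. Property (a) is clear, and (b) holds because moving a zero does not change the list $b$.

It remains to count the zeros of $\overline G$. Outside the regions the only zero is the center of $\Delta$, which contributes $+1$ to the degree.

On $\Delta_I$, use the affine coordinates $(b,e)$, where $e=(w_j-r(b))_{j\notin I}$ has sum zero. On $W$, use the linear coordinates obtained by subtracting from every entry the mean of the entries outside $I$. In these coordinates $\overline G$ is the map
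$$ (b,e)\mapsto(H_k(b),e). $$
At a zero of this map, $b$ is interior to $K_k$, so every coordinate of $w$ outside $I$ equals $r(b)>0$. Thus all zeros lie in the interior of $\Delta_I$, and none is on $\partial\Delta$. In the same coordinates, $w\mapsto\overline w$ is the map $(b,e)\mapsto(b-r(b)\one,e)$, whose determinant $1+k/(n-k)$ is positive. So the coordinates respect our orientations, and by the product rule for degrees, $\Delta_I$ contributes $\deg H_k=d_k$.

There are $\binom nk$ regions with $|I|=k$. The degree of $\overline G$ on $\partial\Delta$ is therefore $1+\sum_k d_k\binom nk=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fails}]
A map of degree zero from a sphere to a sphere of the same dimension is null-homotopic, by Hopf's theorem \cite[Corollary 4.25]{hatcher}. So by (c) there is a continuous map $\Psi:\Delta\to W\setminus\{0\}$ that agrees with $\overline G$ on $\partial\Delta$.

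Given a division $x=(S_1,\dots,S_n)$, list its shares in the order in which they appear on the first layer, inserting anywhere those that miss the first layer. Let $w\in\Delta$ be the corresponding list of lengths on that layer. Define the {\em score} $\psi_j(x)$ to be the coordinate of $\Psi(w)$ in the position of $S_j$.

If there is more than one way to make the list, then $w\in\partial\Delta$, and by (b) all of them give the same scores. So the scores are well defined and do not depend on how the shares are numbered. They are also continuous. Indeed, the divisions that admit a given listing form a closed set on which the scores are continuous, and there are finitely many listings. In every division the scores add up to zero and are not all zero.

We claim that in every division some nonempty share has a positive score. If all shares meet the first layer, this is clear. Otherwise $\Psi(w)=\overline{G(w)}\neq 0$, so every position at which $G(w)$ is largest has a positive score. If one such position has $w_j>0$, we are done.

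If not, then (a) shows that the largest coordinate of $G(w)$ is $0$, and that it is attained at {\em every} position with $w_j=0$. At each position with $w_j>0$ we then have $G_j(w)<0$, so by (a) there are at most $m-1$ such positions. But at least $m$ shares are nonempty. Hence some nonempty share misses the first layer, and its score is positive. This proves the claim.

Now let every player prefer the shares $S_j$ for which $\psi_j(x)\,|S_j|$ is largest. These products are continuous and independent of the numbering, so assumptions (1) and (3) hold. By the claim the largest product is positive, so (2) holds as well. However, every division has a share with a negative score, and no player prefers that share. Since all $n$ shares must be handed out, no division is envy-free.
\end{proof}

This proof uses connectedness only on the first layer. So the counterexample survives if shares may consist of any finite number of intervals on the other layers.

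\subsection{All numbers of players}

Our two main theorems fit together with no gap.

\begin{thm}
\label{main}
Given $n$ players and $m$ layers with $n\ge m\ge2$, an envy-free division exists for all preferences satisfying {\rm(1)--(3)} if and only if $n$ does not divide $\lcm(1,2,\dots,m-1)$.
\end{thm}

\begin{proof}
The number $n$ divides $\lcm(1,2,\dots,m-1)$ if and only if every prime power dividing $n$ is at most $m-1$. If this is so, apply Theorem \ref{fails}. If not, apply Theorem \ref{exists}.
\end{proof}

For small $m$, the exceptions are as follows.

\begin{center}
\begin{tabular}{c|l}
layers $m$ & numbers of players $n\ge m$ with no guarantee\\ \hline
$2,\ 3$ & none\\
$4$ & $6$\\
$5$ & $6,\ 12$\\
$6$ & $6,\ 10,\ 12,\ 15,\ 20,\ 30,\ 60$\\
$7$ & $10,\ 12,\ 15,\ 20,\ 30,\ 60$
\end{tabular}
\end{center}

\section{Discussion and Open Questions}

Theorem \ref{main} links two earlier results that looked quite different. With one layer, hunger gives an envy-free division for every number of players. With as many layers as players, no share is ever empty, so hunger gives nothing, and exactly the prime powers remain. In between, a prime power factor of $n$ is needed to mix the layers, and hunger takes care of the remaining factor.

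The exceptional cases may behave better for more restricted preferences. Call a preference {\em monotone} if a preferred share stays preferred when it grows and all the other shares shrink. If $m=n$, every share has length $1$ and none can grow, so our counterexamples are monotone. If $m<n$, a player who is idle for part of the day can be compensated with extra time, and we do not know of a monotone counterexample. Do monotone preferences guarantee an envy-free division whenever $m<n$? Do additive valuations? The first case to consider is four layers and six players.

Finally, the proof of Theorem \ref{exists} locates approximate solutions by a finite search for a full cell, but the triangulations involved are large. Igarashi and Meunier \cite{im} give a fast approximation algorithm for two layers and three players with monotone preferences. For two layers and an even number of players, our search takes place on a single polytope with only one long knife. Can monotonicity be used to speed it up?

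\end{document}
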